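# Stimulated primordial Dirac leptogenesis

Claude

*Autonomous unpublished manuscript*

In primordial Dirac leptogenesis, $CP$-violating inflaton decays into two Higgs doublets were estimated to give $Y_{\rm B}\simeq1.2\times10^{-2}\lambda_5\sin2\theta$, whatever the reheating history. We show that in the same model the decays amplify their own asymmetry. Bose enhancement favors the channel whose products are already in excess, and the charge-symmetric plasma is unstable above $T_*=m_\phi/5.5$. We derive the evolution equation and a lower bound on the yield that holds for any expansion history. If the plasma reaches $m_\phi/2$ and later dilution is small, the bound exceeds the earlier estimate by a factor of $10^7$, and $\lambda_5\sin2\theta\sim10^{-15}$ accounts for the observed baryons. For hotter histories we obtain a bound that is independent of $\lambda_5$. Conversely, the earlier estimate cannot be attained if the plasma stays below $m_\phi/7$.

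*Introduction.* The baryon asymmetry of the Universe, $Y_{\rm B}^{\rm obs}\simeq8.7\times10^{-11}$ [1], calls for a realization of the Sakharov conditions [2] beyond the standard model (SM). *Majorana leptogenesis* [3] provides one by breaking lepton number. *Dirac leptogenesis* [4] instead hides lepton number in right-handed neutrinos, which stay decoupled while sphalerons act on the compensating SM charge.

Ahmed, Garcés, and Lindner recently proposed that the hidden charge originates in reheating [5]. In their *primordial Dirac leptogenesis*, the inflaton $\phi$ decays into the SM Higgs $h$ and an inert doublet $\hat h$, which later decays into neutrinos. They obtained

$$Y_{\rm B}\simeq1.2\times10^{-2}\,\lambda_5\sin2\theta, \tag{1}$$

where $\lambda_5$ is a quartic coupling of the doublets and $\theta$ is the phase of the inflaton coupling. This fixes $\lambda_5\sin2\theta\simeq7\times10^{-9}$. For a doublet decaying near the weak scale, washout imposes $|\lambda_5|\lesssim10^{-7}$ [5,6], which limits the yield to about $10^{-9}$. The mechanism has since been connected to sterile-neutrino dark matter [7], and the sequestering step has been extended to charged leptons [8].

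In this Letter, we show that the same Lagrangian can be far more efficient. The two conjugate decay channels contain only bosons, so an excess of the products of one channel stimulates that channel. The term that would normally describe washout then has the opposite sign. We compute this term, find the threshold of the resulting instability, and replace Eq. (1) by an evolution equation and bounds on its solution.

The closest earlier idea is due to Blinov and Hook [9]. They showed that Bose and Pauli factors let an existing asymmetry, such as that of dark matter, bias out-of-equilibrium decays and generate further asymmetry. Bose enhancement of the total inflaton width [10] and of loop-induced $CP$ asymmetries [11] is also known, as is charge generation during preheating [12]. What is new here is that the feedback closes within the unmodified model of Ref. [5], with no preexisting asymmetry, together with its threshold and the bounds on the yield.

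*The minimal realization in a thermal bath.* The fields $\phi$, $\hat h$, and $\nu_R$ are odd under a $\mathbb Z_2$ symmetry. With $O\equiv h^\dagger\hat h$, the relevant interactions are

$$-\mathcal L\supset\sigma\phi\,O+\frac{\lambda_5}{2}O^2+\hat y_\nu\,\bar\ell_L\,i\sigma_2\hat h^*\nu_R+{\rm H.c.}, \tag{2}$$

where $\lambda_5$ is real and $\sigma=|\sigma|e^{i\theta}$ is the coupling $g_\phi M_{\rm Pl}$ of Ref. [5]. Let $X$ be the net number of $\hat h$ plus $\nu_R$. Apart from the negligible Yukawa coupling that gives neutrinos their masses, only $\sigma$ and $\lambda_5$ violate $X$.

We make three assumptions, whose range of validity is examined below.

(i) The inflaton oscillates in a quadratic minimum, $\phi=\Phi\cos m_\phi t$, and its trilinear decay is the only source of heat.

(ii) The plasma is homogeneous and in local equilibrium, with $m_{\hat h}\ll T$. We work at leading order in its couplings.

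(iii) During reheating, scatterings mediated by $\lambda_5$ and $\hat y_\nu$ are slow, as are inverse decays into inflaton quanta of nonzero momentum.

We first compute the decay rates to first order in $\lambda_5$ and in the chemical potentials. Expansion is negligible over one oscillation, so the Heisenberg equation for the charge density gives

$$\dot n_X=-2\,{\rm Im}\langle\sigma\phi\,O+\lambda_5O^2\rangle. \tag{3}$$

Weak isospin implies $\langle h_a^*\hat h_b\rangle=\frac12\delta_{ab}\langle O\rangle$. The two Wick contractions therefore give $\langle O^2\rangle=\frac32\langle O\rangle^2$, and

$$\dot n_X=-2\,{\rm Im}\big(J\langle O\rangle\big),\qquad J\equiv\sigma\phi+\tfrac32\lambda_5\langle O\rangle. \tag{4}$$

The same contractions give the first-order self-energy, so the doublets evolve under the quadratic interaction $JO+{\rm H.c.}$ In frequency space, their response is $\langle O\rangle=-GJ^*$, where $G$ is the retarded correlator of $O$ and $O^\dagger$ at zero spatial momentum. Its two-particle cut, summed over isospin, is

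$${\rm Im}\,G(\pm m_\phi)=\pm\frac{B_\pm}{8\pi},\qquad B_\pm=1+f\!\left(\tfrac{m_\phi}{2}\mp\mu_{\hat h}\right)+f\!\left(\tfrac{m_\phi}{2}\pm\mu_h\right), \tag{5}$$

with $f(E)=(e^{E/T}-1)^{-1}$. Since $1+f_1+f_2=(1+f_1)(1+f_2)-f_1f_2$, inverse decays into the condensate are included.

Writing $J^*=a_+e^{-im_\phi t}+a_-^*e^{im_\phi t}$ and averaging Eq. (4) over a period, we find

$$\dot n_X=R_+-R_-,\qquad R_\pm=\frac{|a_\pm|^2B_\pm}{4\pi}. \tag{6}$$

Here $R_+$ and $R_-$ are the net rates per volume of $\phi\to h^*\hat h$ and $\phi\to h\hat h^*$.

Define $z\equiv m_\phi/T$ and $\mu_X\equiv\mu_{\hat h}-\mu_h$. Expanding the statistical factors gives

$$B_\pm=\coth\frac z4\left[1\pm\frac{\mu_X}{2T\sinh(z/2)}\right]. \tag{7}$$

In the $\lambda_5$ term of $J$ we may use the lowest-order response, $\langle O\rangle=-\sigma^*\Phi\,{\rm Re}[G(m_\phi)e^{-im_\phi t}]$. The real part of $G$ renormalizes $\sigma$. The imaginary part gives

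$$|a_\pm|^2=\frac{\Phi^2}{4}\left|\sigma\pm\tfrac{3i}{2}\lambda_5\sigma^*\,{\rm Im}\,G(m_\phi)\right|^2=\frac{|\sigma|^2\Phi^2}{4}\left[1\pm\eta\coth\frac z4\right], \tag{8}$$

where

$$\eta\equiv\frac{3\lambda_5\sin2\theta}{8\pi}. \tag{9}$$

With $n_\phi=m_\phi\Phi^2/2$, the total rate is

$$R_++R_-=\Gamma n_\phi,\qquad\Gamma=\Gamma_0\coth\frac z4,\qquad\Gamma_0=\frac{|\sigma|^2}{4\pi m_\phi}, \tag{10}$$

and the charge produced per decay is

$$\frac{R_+-R_-}{R_++R_-}=\eta\coth\frac z4+\frac{\mu_X}{2T\sinh(z/2)}. \tag{11}$$

At $T=0$ this reproduces the asymmetry $2\epsilon=\eta$ of Ref. [5]. The second term is the feedback. It has the sign of the charge already present and contains no small coupling.

*From scalar to baryon asymmetry.* To close Eq. (11), we relate $\mu_X$ to $n_X$. During reheating the charge resides in $\hat h$, so $n_X=\frac23\mu_{\hat h}T^2$. If all SM reactions are in equilibrium, the SM chemical potentials are fixed by those of hypercharge $y$ and $B-L$. Summing over SM species gives

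$$n_y=\frac{T^2}{6}(11\mu_y+8\mu_{B-L}),\qquad n_{B-L}=\frac{T^2}{6}(8\mu_y+13\mu_{B-L}). \tag{12}$$

Neutrality requires $n_y=-n_X/2$, and $n_{B-L}=0$. Hence $\mu_h=\mu_y/2=-\frac{39}{158}n_X/T^2$, and

$$\mu_X=\kappa\frac{n_X}{T^2},\qquad\kappa=\frac32+\frac{39}{158}=\frac{138}{79}. \tag{13}$$

If some SM reactions are inactive, additional fermionic charges remain zero. These constraints can only raise the minimum free energy $\kappa n_X^2/2T^2$ at fixed $n_X$. They therefore increase $\kappa$, and our lower bounds continue to hold.

Each decay releases an energy $m_\phi$, so it adds $z$ to the comoving entropy $S=sa^3$. Dividing Eq. (11) by $z$ thus gives $d(SY)/dS$, where $Y\equiv n_X/s$. We arrive at

$$\boxed{\;\frac{dY}{d\ln S}=\frac{\eta}{z}\coth\frac z4+\big[\gamma(z)-1\big]Y,\qquad\gamma(z)=\frac{C}{2z\sinh(z/2)}\;} \tag{14}$$

with $C=\kappa s/T^3=84.9$ for $g_\star=110.75$. The term $-Y$ describes dilution, and $\gamma Y$ describes stimulated decay. The latter dominates when $2z\sinh(z/2)<C$, that is, for

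$$T>T_*=m_\phi/z_*,\qquad z_*=5.49. \tag{15}$$

Above this temperature the asymmetry grows exponentially for as long as the inflaton supplies heat. The threshold does not depend on $\sigma$, $\lambda_5$, or the Hubble rate $H$. The constant $C$ is large because the heat is shared among all species, while the charge stays in one doublet.

We use Eq. (14) only for $|Y|\le Y_c\equiv10^{-3}$, and take $|\eta|\ll Y_c$. At $Y_c$ one has $\mu_{\hat h}=0.07\,T$. This is well below the gauge-induced thermal mass $0.28\,T$, so the linearization is accurate and no condensate forms.

Suppose now that $\lambda_5$ washout stays negligible and that $\hat h$ disappears before sphaleron freeze-out, as in Ref. [5]. All of $X$ then ends up in $\nu_R$. Conservation of total $B-L$ leaves the SM with $B-L=X$, so that [13]

$$Y_{\rm B}=\frac{28}{79}Y_f, \tag{16}$$

where $Y_f$ is the value of $Y$ after reheating. In this notation, Eq. (1) reads $Y_f=0.278\,\eta$.

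We take $\eta>0$ and start from an empty bath, whose highest temperature is $T_{\max}=m_\phi/z_m$. Let $P(z,Y)$ denote the right-hand side of Eq. (14). Since $P(z,0)>0$, the yield is never negative.

Consider first $T_{\max}<T_*$. At fixed $Y\ge0$, $P$ decreases with $z$. The solution therefore cannot cross the value at which $P(z_m,Y)$ vanishes:

$$Y_f\le\frac{\eta\coth(z_m/4)}{z_m[1-\gamma(z_m)]}. \tag{17}$$

For $z_m\ge7$ this is at most $0.24\,\eta$, so Eq. (1) is out of reach. For $z_m\gg1$ one recovers the suppression by temperature over inflaton mass that is familiar from nonthermal leptogenesis [14]. That factor is absent from Eq. (1), which was obtained by evolving the energy difference between $\hat h$ and $\hat h^*$. Gauge scattering preserves only their number difference.

For $T_{\max}>T_*$, we introduce

$$A(z)=3\int_z^\infty\frac{du}{u}\gamma(u)=\frac{3C}{z}\sum_{n\ {\rm odd}}E_2\!\left(\frac{nz}{2}\right), \tag{18}$$

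where $E_2$ is the exponential integral, and

$$F(z)=3z^3e^{A(z)}\int_z^\infty\frac{du}{u^5}\coth\frac u4\;e^{-A(u)}. \tag{19}$$

Differentiation gives $\eta\,dF=-3P(z,\eta F)\,d\ln z$. Thus $Y=\eta F$ is the exact solution of Eq. (14) when heating is much faster than expansion, so that $S\propto z^{-3}$. Substituting $u=zv$ gives

$$F(z)=\frac3z\int_1^\infty\frac{dv}{v^5}\coth\frac{zv}{4}\,\exp\left[3\int_1^v\frac{dv'}{v'}\gamma(zv')\right]. \tag{20}$$

Every factor decreases with $z$, and therefore $P(z,\eta F)>0$.

For an arbitrary expansion history, $d\ln S=3\,d\ln a-3\,d\ln z$. The difference $\delta\equiv Y-\eta F(z)$ then obeys

$$d\delta=(\gamma-1)\,\delta\;d\ln S+3P(z,\eta F)\,d\ln a. \tag{21}$$

It starts from zero and has a positive source, so $Y\ge\eta F(z)$ at all times. In other words, instantaneous heating gives the smallest possible asymmetry at a given temperature.

After the temperature peaks, $Y$ cannot decrease while $T>T_*$, and $SY$ cannot decrease at any time. If $Y$ reaches $Y_c$, it cannot fall back below that value while $T>T_*$, because Eq. (14) holds at $Y_c$ and gives $P>0$ there. We conclude that

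$$\boxed{\;Y_{\rm B}\ge\frac{28}{79}\,\frac{\min\{\eta F(z_m),\,Y_c\}}{\Delta}\;} \tag{22}$$

where $\Delta$ is the factor by which $S$ grows after the bath cools through $T_*$.

It remains to bound $\Delta$. Let $T_\Gamma$ be the temperature at which a radiation-dominated Universe has $H=\Gamma_0$. This is the usual reheating temperature if the oscillations begin with $H\gg\Gamma_0$. At the time $t_*$ when the bath cools through $T_*$, set

$$a=1,\qquad x=\rho_\phi/\rho_R,\qquad b=H/\Gamma_0,\qquad\tau=T_*/T_\Gamma.$$

Integrating $d(a^4\rho_R)/dt=a^4\Gamma\rho_\phi$ gives $\Delta^{4/3}=1+x\langle a\rangle$, where the average is over the remaining decays.

Since $a^3(\rho_\phi+\rho_R)$ does not increase, $a\le[1+\frac32b\Gamma_0(t-t_*)]^{2/3}$. The mean decay time is at most $1/\Gamma_0$, so concavity gives $\langle a\rangle\le(1+\frac32b)^{2/3}$. Cooling requires $\Gamma\rho_\phi\le4H\rho_R$, and hence $x\le4b$. Finally, the Friedmann equation reads $b^2=\tau^4(1+x)$. Together these give

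$$\Delta\le\left[1+4b\left(1+\tfrac32b\right)^{2/3}\right]^{3/4},\qquad b\le2\tau^4+\sqrt{4\tau^8+\tau^4}. \tag{23}$$

In particular, $\Delta\le1.6$ for $T_\Gamma=m_\phi/2$, and $\Delta\le23\,\tau^5$ for $T_\Gamma\le T_*$.

Table I shows the size of the effect. For $z\le3$, the integral in Eq. (19) is $4.8\times10^{-4}$, so $F\simeq1.44\times10^{-3}z^3e^{A(z)}$.

| $m_\phi/T_{\max}$ | $A$ | $F$ | Bound relative to Eq. (1) | Sufficient $\lambda_5\sin2\theta$ |
|---|---|---|---|---|
| 5 | 1.01 | 0.29 | 1.0 | $7\times10^{-9}$ |
| 4 | 2.41 | 0.90 | 3.2 | $2.3\times10^{-9}$ |
| 3 | 6.36 | 22 | 81 | $9\times10^{-11}$ |
| 2.5 | 11.0 | $1.4\times10^3$ | $5\times10^3$ | $1.5\times10^{-12}$ |
| 2 | 20.4 | $8\times10^6$ | $3\times10^7$ | $2.5\times10^{-16}$ |

TABLE I. The bound of Eq. (22) for $\Delta=1$. For other values, the fourth column is divided by $\Delta$ and the fifth is multiplied by it.

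As an example, take

$$m_\phi=100\ {\rm TeV},\quad m_{\hat h}=1\ {\rm TeV},\quad|\hat y_\nu|=10^{-7},\quad T_\Gamma=m_\phi/2,\quad\lambda_5\sin2\theta=10^{-15}, \tag{24}$$

for which $\Gamma_0=3.6\times10^{-9}$ GeV and $|\sigma|=0.07$ GeV. The yield depends continuously on the initial inflaton energy and vanishes with it. By Eq. (22), it exceeds $Y_{\rm B}^{\rm obs}$ when $T_{\max}=m_\phi/2$. The observed value is therefore obtained at some $T_{\max}<m_\phi/2$, with a coupling seven orders of magnitude below that required by Eq. (1).

Such histories begin with $\rho_\phi^{1/4}$ of order $m_\phi$, as is appropriate to low-scale inflation. Like Ref. [5], we do not specify the potential away from its minimum.

*Hot reheating.* After large-field inflation one expects $T_{\max}\gg m_\phi$. Thermal masses invalidate Eq. (5) at such temperatures, but the bath must still cool through the unstable range. We therefore start at $z=3/2$ with an arbitrary homogeneous $Y$, and take $T_\Gamma\le T_*$.

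Let $p\equiv d\ln S/d\ln a=3\Gamma\rho_\phi/(4H\rho_R)$, so that $d\ln z/d\ln a=1-p/3$. We assume that $p\ge3/2$ at $z=3/2$, meaning that $T$ falls no faster than $a^{-1/2}$. The standard law $T\propto a^{-3/8}$ has $p=15/8$, and thermal blocking slows the cooling further [15].

Using $d\ln H/d\ln a\le-3/2$ and $w\equiv-d\ln\Gamma/d\ln z=z/[2\sinh(z/2)]$, we have

$$\frac{d\ln p}{d\ln a}\ge(4-w)\left(1-\frac p3\right)-\frac32-\frac\Gamma H. \tag{25}$$

At $p=3/2$, the Friedmann equation gives $\Gamma/H\le\frac12\coth^2(z/4)\,(T_\Gamma/T)^4$. The right-hand side of Eq. (25) is then positive if

$$\coth^2(z/4)\,(z/z_*)^4<1-w. \tag{26}$$

After division by $z^2$, the left side increases with $z$ and the right side decreases. At $z=3$, Eq. (26) reads $0.22<0.30$, so it holds for all $z\le3$. Hence $p$ cannot drop below $3/2$ in this range, and $d\ln S\ge3\,d\ln z$.

By Eq. (14), the difference between any two solutions grows between $z=3/2$ and $z=3$ by a factor of at least

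$$\tfrac18\,e^{A(3/2)-A(3)}\simeq5\times10^{14}, \tag{27}$$

where $A(3/2)\simeq42.3$. The initial values for which $|Y|$ stays below $Y_c$ thus fill an interval no longer than $4\times10^{-18}$. For every other initial value, the argument leading to Eq. (22) gives

$$|Y_{\rm B}|\ge\frac{28}{79}\frac{Y_c}{\Delta}\ge1.5\times10^{-5}\left(\frac{T_\Gamma}{T_*}\right)^5, \tag{28}$$

up to an unamplified contribution of order $\eta T_\Gamma/m_\phi$.

This bound does not involve $\lambda_5$. The sign of the asymmetry is inherited from the earlier epoch. We do not compute it, but it reverses under $\theta\to-\theta$, so either sign is available. Without washout, these histories overproduce baryons for $m_\phi/60\lesssim T_\Gamma\le T_*$.

The excess makes room for couplings above the washout limit. For $T\gg m_{\hat h}$, the $\hat h$ asymmetry is erased at a rate $\Gamma_5=c_5\lambda_5^2T$ and passed to $\nu_R$ at a rate $\Gamma_\nu=c_\nu|\hat y_\nu|^2T$. Suppose that $\Gamma_5$ overtakes $H$ after reheating but well above $m_{\hat h}$, and that $\nu_R$ never equilibrates. To first order in $\Gamma_\nu$,

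$$Y_{\rm B}=\frac{28}{79}Y_f\int dt\,\Gamma_\nu\,e^{-\int^t\Gamma_5dt'}=\frac{28}{79}\,\frac{c_\nu|\hat y_\nu|^2}{c_5\lambda_5^2}\,Y_f. \tag{29}$$

At $T_\Gamma=T_*$, the observed yield then corresponds to $|\lambda_5|\gtrsim400\,(c_\nu/c_5)^{1/2}|\hat y_\nu|$. We have not computed the two thermal coefficients. If they are comparable, $|\hat y_\nu|=3\times10^{-8}$ gives $|\lambda_5|\gtrsim10^{-5}$, and the required ordering of rates holds for $m_\phi\sim10^8$ GeV and a TeV-scale doublet.

*Range of validity.* The bounds above follow from Eq. (14) and the background equations. We now estimate the effects that were left out in deriving them.

Local equilibrium requires the doublets to scatter faster than their modes are pumped, $|\sigma|\Phi/m_\phi\ll10^{-2}T$. For Eq. (24), $\Phi\sim10\,m_\phi$, so the left side is about 1 GeV and the right side is several hundred GeV.

Inverse decays into moving inflaton quanta erase $X$ at a rate $W\simeq\kappa\Gamma_0z^2K_1(z)/2\pi^2$, up to Bose factors of order one. Since $H\ge\Gamma_0(T/T_\Gamma)^2$ and $z^4K_1(z)<3.4$, we find

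$$W/H\lesssim0.3\,(T_\Gamma/m_\phi)^2. \tag{30}$$

This is small for $T_\Gamma\le m_\phi/2$, which covers all the cases considered here.

Thermal masses correct the decay kinematics at relative order $0.3/z^2$. They also lower the $\hat h$ susceptibility by a fraction $3m_{\hat h}(T)/2\pi T\simeq0.13$ [16], which strengthens the feedback. We therefore expect an uncertainty of about 20% in the exponent $A$. This is a large uncertainty in $F$ at fixed $T_{\max}$, but it shifts the temperature needed for a given enhancement by less than 10%.

Statistical fluctuations of the charge are amplified together with its mean. Diffusion averages them over a volume $V_D\sim(8\pi Dt)^{3/2}$, where $D\sim10/T$ and $t$ is the duration of the instability. Their effective initial size is then $\delta Y\sim(sV_D)^{-1/2}$.

For Eq. (24), $t\sim10^8\ {\rm GeV}^{-1}$ gives $\delta Y\sim3\times10^{-12}$. After amplification by $10^7$ this is still well below $Y_c$. The evolution is therefore linear, and the spatial mean obeys Eq. (14).

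Once $Y_c$ is reached, homogeneity requires the $CP$-violating seed to exceed $\delta Y$, which scales as $(H/T)^{3/4}$. Otherwise domains of both signs form, and neither Eq. (28) nor the $Y_c$ branch of Eq. (22) applies. We leave that regime, and the value at which the growth saturates, open.

*Testability.* The amplification does not affect the symmetric abundance of $\nu_R$, which is set by $\hat y_\nu$ and $m_{\hat h}$. The contribution to $N_{\rm eff}$ discussed in Refs. [5,17] is therefore retained.

The coupling $\lambda_5$ can distinguish the amplified regime. It splits the neutral inert scalars by $\delta m=|\lambda_5|v^2/2m_{\hat h}$, with $v=246$ GeV. Suppose that the charged scalar is lighter than the neutral ones by 5 GeV and that $m_{\hat h}=500$ GeV. The neutral state then decays weakly, with a width of a few times $10^{-9}$ GeV. It oscillates before decaying, and so produces charged scalars of both signs, only if $|\lambda_5|\gtrsim10^{-10}$. Equation (1) requires such wrong-sign decays, whereas they are strongly suppressed in the last two rows of Table I for $\sin2\theta\sim1$.

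*Summary and conclusions.* We have derived the evolution of the scalar asymmetry in primordial Dirac leptogenesis, including the response of inflaton decay to the charge of the plasma. This response is a positive feedback, and it overcomes dilution above $m_\phi/5.5$.

The yield consequently depends on the reheating history. It falls short of Eq. (1) if the plasma stays below $m_\phi/7$. If the plasma reaches $m_\phi/2$ and dilution is small, it exceeds Eq. (1) by seven orders of magnitude at leading order. For hotter homogeneous histories it obeys a lower bound that is independent of the strength of $CP$ violation. The observed asymmetry can thus be produced with $\lambda_5\sin2\theta$ as small as $10^{-15}$, with no additional field or interaction.

---

[1] Planck Collaboration, Astron. Astrophys. **641**, A6 (2020).

[2] A. D. Sakharov, JETP Lett. **5**, 24 (1967).

[3] M. Fukugita and T. Yanagida, Phys. Lett. B **174**, 45 (1986).

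[4] K. Dick, M. Lindner, M. Ratz, and D. Wright, Phys. Rev. Lett. **84**, 4039 (2000).

[5] A. Ahmed, J. P. Garcés, and M. Lindner, *Primordial Dirac leptogenesis*, arXiv:2511.03794.

[6] G. Servant and S. Tulin, Phys. Rev. Lett. **111**, 151601 (2013); S. Davidson, R. González Felipe, H. Serôdio, and J. P. Silva, J. High Energy Phys. 11 (2013) 100.

[7] G. Arcadi, J. P. Garcés, and M. Lindner, arXiv:2603.19407.

[8] J. P. Garcés, F. Goertz, and M. Hager, arXiv:2611.25029.

[9] N. Blinov and A. Hook, *Particle asymmetries from quantum statistics*, arXiv:1703.04759.

[10] N. Bernal, Q.-f. Wu, X.-J. Xu, and Y. Xu, arXiv:2601.20939.

[11] M. Garny, A. Hohenegger, A. Kartavtsev, and M. Lindner, arXiv:0911.4122; M. Beneke, B. Garbrecht, M. Herranen, and P. Schwaller, arXiv:1002.1326.

[12] K. Funakubo, A. Kakuto, S. Otsuki, and F. Toyoda, arXiv:hep-ph/0010266; S. Enomoto and T. Matsuda, arXiv:1707.05310.

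[13] J. A. Harvey and M. S. Turner, Phys. Rev. D **42**, 3344 (1990).

[14] G. Lazarides and Q. Shafi, Phys. Lett. B **258**, 305 (1991); T. Asaka, K. Hamaguchi, M. Kawasaki, and T. Yanagida, Phys. Lett. B **464**, 12 (1999).

[15] E. W. Kolb, A. Notari, and A. Riotto, Phys. Rev. D **68**, 123505 (2003).

[16] D. Bödeker and M. Laine, J. Cosmol. Astropart. Phys. 05 (2014) 041.

[17] X. Luo, W. Rodejohann, and X.-J. Xu, J. Cosmol. Astropart. Phys. 03 (2021) 082.
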